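# A short proof of the budget threshold for wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniuk, Espuny Díaz, Petrova and Stojaković determined how many edges must be bought to build a fixed wheel in the budget-constrained random graph process. We give a short, self-contained proof of their theorem. Both halves count copies whose edges arrive in a prescribed order. One buying rule covers the whole range of times, and the only tools are the inequalities of Markov and Chebyshev. The same two lemmas give their other two main theorems, and the threshold for the cone over any connected unicyclic graph.

## 1. Introduction

The following model is due to Frieze, Krivelevich and Michaeli [5]. The $M=\binom n2$ edges of $K_n$ are offered to Builder in uniformly random order. She must decide at once, and irrevocably, whether to buy each one. For $1\le b\le t\le M$, a *$(t,b)$-strategy* sees the first $t$ edges and buys at most $b$ of them. We write $G_t$ for the graph of offered edges and $B_t$ for the graph of bought edges, and put
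$$p=t/M .$$
Asymptotic notation refers to $n\to\infty$, and "a.a.s." means with probability tending to 1.

The wheel $W_k$ consists of a cycle on $k-1$ vertices (the *rim*) and one further vertex (the *hub*), joined to the rim by $k-1$ *spokes*.

**Theorem 1** (Antoniuk, Espuny Díaz, Petrova and Stojaković [1, Theorem 1.1]). *Fix $k\ge4$ and let $1\le b\le t\le M$.*

*(a) If $t=o\big(n^{\frac32-\frac1{2(k-1)}}\big)$ or $b=o\big(\max\{n^{3k-4}/t^{2k-3},\,n^2/t\}\big)$, then under every $(t,b)$-strategy, a.a.s. $B_t$ contains no $W_k$.*

*(b) If $b=\omega\big(\max\{n^{3k-4}/t^{2k-3},\,n^2/t\}\big)$, then under some $(t,b)$-strategy, a.a.s. $B_t$ contains $W_k$.*

Up to a constant factor, the maximum in the theorem equals
$$b^*=\max\{\,n^{2-k}p^{3-2k},\;p^{-1}\}. \tag{1}$$

### Previous work

The thresholds for trees and cycles were found in [5]. Those for the diamond and for fans were found by Iľkovič, León and Shu [7]. The only previous proof of Theorem 1 that we know is the one in [1]. It has three parts.

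- Part (a) is an induction over connected subgraphs. It distinguishes three types of last edge and applies Markov's inequality at every step.
- Part (b) for $t=O(n^{3/2})$ uses a multi-round coupling with binomial random graphs from [4]. It then needs Chernoff bounds, estimates on common neighbourhoods (with a further split of the range of $t$), and a conditional second moment calculation.
- Part (b) for $t=\omega(n^{3/2})$ uses a second strategy. This simulates the process inside a random neighbourhood and invokes the optimal cycle strategy of [5].

### What is new

Sections 2 and 3 prove Theorem 1 in full. They use no coupling, simulation, degree or codegree estimate, or earlier result on the model, and they do not split the range of $t$. There are three simplifications.

1. In the lower bound we fix the order in which the edges of the wheel are bought. One inequality between expectations then covers every type of edge.
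2. In the upper bound we never condition on Builder's graph. Her cost is at most a count of edges and triangles in $G_t$. She wins whenever a suitably placed wheel is offered spokes first.
3. We confine the rim to a fixed set of roughly $\min\{n,p^{-2}\}$ vertices. This makes a single rule optimal for all $t$.

Section 4, which is not needed for Theorem 1, derives Theorems 1.2 and 1.3 of [1] from the same lemmas and extends the former.

Several ingredients have precedents. Buying stars and then edges among their leaves is the approach of [7] and [1]. Lemma 2 is a version of [1, Lemma 3.1] with a shorter proof. Related recursions for expected counts were used by Conlon, Fox, Grinshpun and He [3, Lemma 25] for subgraph queries, and by Hladký, Iľkovič, León and Shu [6] for arithmetic progressions. Lemma 3 is the classical second moment argument for small subgraphs [8, Chapter 3] in a partite, ordered form. See [2] for ordered copies in another random model.

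## 2. The lower bound

**Lemma 2.** *Let $F$ have $k$ vertices, $m\ge1$ edges and no isolated vertex. Under any $(t,b)$-strategy,*
$$\mathbb P(B_t\text{ contains }F)\le m!\,\min\big\{\,2b\,n^{k-2}p^{m-1},\;(2b)^{k-1}p^{m-k+1}\big\}.$$

*Proof.* By conditioning on Builder's own random choices, we may assume that the strategy is deterministic. Fix an ordering $f_1,\dots,f_m$ of $E(F)$. Let $U_j$ be the set of ends of $f_1,\dots,f_j$, and let $\nu_j=|U_j\setminus U_{j-1}|$. Let $N_j$ count the injections $\varphi:U_j\to[n]$ such that Builder buys $\varphi(f_1),\dots,\varphi(f_j)$ in this order, with $N_0=1$. We claim that
$$\mathbb E N_j\le\min\{2b,\;n^{\nu_j}p\}\;\mathbb E N_{j-1}. \tag{2}$$

Every map counted by $N_j$ extends a map $\varphi$ counted by $N_{j-1}$. The extension is determined by the images of the two ends of $f_j$, and these form a bought edge. Hence $N_j\le 2bN_{j-1}$.

For the other bound, fix $\varphi:U_{j-1}\to[n]$. Condition on any history up to a time $i<t$ at which $\varphi$ has just been completed (with $i=0$ if $j=1$). There are at most $n^{\nu_j}$ possible extensions. Each needs one specified pair to be offered during steps $i+1,\dots,t$, which has conditional probability at most $(t-i)/(M-i)\le p$. Summing over maps and histories proves (2).

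We have $\nu_1=2$ and $\nu_2+\dots+\nu_m=k-2$. Using the factor $2b$ in (2) only for $j=1$ gives
$$\mathbb EN_m\le 2b\,n^{k-2}p^{m-1}.$$
Using it at each of the $s\le k-1$ indices with $\nu_j>0$ gives
$$\mathbb EN_m\le(2b)^sp^{m-s}\le(2b)^{k-1}p^{m-k+1}.$$
Every copy of $F$ in $B_t$ is bought in one of the $m!$ orders, so Markov's inequality finishes the proof. ∎

**Proof of Theorem 1(a).** The condition on $t$ says that $t=o(n^{3k-4}/t^{2k-3})$. Since $b\le t$, either hypothesis gives $b=o(b^*)$. By Lemma 2 with $m=2k-2$, Builder obtains $W_k$ with probability
$$O\big(\min\{b\,n^{k-2}p^{2k-3},\;(bp)^{k-1}\}\big),$$
which is $o(1)$ by (1). ∎

## 3. The upper bound

The next lemma concerns only the offered edges. For $S\subseteq V(F)$, let $e(S)$ be the number of edges of $F$ inside $S$.

**Lemma 3.** *Let $F$ be a fixed graph with edges $f_1,\dots,f_m$, and let $V_u$, for $u\in V(F)$, be disjoint subsets of $[n]$. Suppose that $t\to\infty$ and that*
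$$\mu(S):=p^{e(S)}\prod_{u\in S}|V_u|\to\infty\qquad\text{for every nonempty }S\subseteq V(F).$$
*Then a.a.s. there is a map $\varphi$, with $\varphi(u)\in V_u$ for all $u$, such that $\varphi(f_1),\dots,\varphi(f_m)$ are offered in this order by time $t$.*

*Proof.* Any $r$ given pairs all lie in $G_t$ with probability $\prod_{i=0}^{r-1}\frac{t-i}{M-i}$. This is at most $p^r$, and it is $(1-o(1))p^r$ for fixed $r$. Given that they lie in $G_t$, their relative order is uniform. Let $N=\prod_u|V_u|$, and let $Z$ count the maps we seek. Then $\mathbb EZ=(1-o(1))Np^m/m!$.

At most $N^2/\prod_{u\in S}|V_u|$ ordered pairs of maps agree exactly on $S$. Since the sets $V_u$ are disjoint, the two copies of $F$ in such a pair share exactly $e(S)$ edges. So both are counted by $Z$ with probability at most $p^{2m-e(S)}$. When $S=\varnothing$ the two relative orders are independent, and the probability is at most $p^{2m}/(m!)^2$. Therefore
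$$\mathbb EZ^2\le N^2p^{2m}\Big(\frac1{(m!)^2}+\sum_{S\ne\varnothing}\frac1{\mu(S)}\Big)=(1+o(1))(\mathbb EZ)^2 .$$
By Chebyshev's inequality, a.a.s. $Z>0$. ∎

**Proof of Theorem 1(b).** Put $\ell=k-1$. Builder fixes disjoint vertex sets $X$ and $Y$, of sizes $x$ and $\ell y$, and uses the following rule.

> Buy an offered edge if it joins $X$ to $Y$, or if it lies inside $Y$ and its ends already have a common neighbour in $X$ in the bought graph.

We show that a.a.s. this rule buys at most $b$ edges and builds $W_k$. Stopping it after $b$ purchases then gives the required strategy.

*The sizes.* Let $\theta=\min\{1,np^2\}$, so that $b^*=p^{-1}\theta^{1-\ell}\ge1$. Write $b=w^4b^*$. Then $w\to\infty$, and so $t\to\infty$. Take
$$x=\lceil w\theta^{-\ell}\rceil,\qquad y=\big\lfloor\min\{n/k,\;wp^{-2}\}\big\rfloor .$$
Since $w^4b^*\le t\le n^2p$, the two terms of (1) give $w^4\le n(np^2)^\ell$ and $w^4\le(np)^2$. Hence $np\to\infty$ and
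$$w\theta^{-\ell}\le\max\{n/w^3,\sqrt n\,\}=o(n).$$
Thus $x+\ell y\le n$ for large $n$, and the sets exist. The definition of $y$ gives, for large $n$,
$$\frac{\theta}{2k}\le yp^2\le w\theta,\qquad\text{and}\qquad yp\to\infty. \tag{3}$$

*The rule is cheap.* A bought edge either joins $X$ to $Y$, or is the edge inside $Y$ of a triangle of $G_t$ whose third vertex is in $X$. By (3), the expected number of bought edges is at most
$$x\ell yp+x(\ell y)^2p^3\le\ell^2\cdot x\cdot yp\cdot(1+yp^2)\le\ell^2\cdot2w\theta^{-\ell}\cdot w\theta p^{-1}\cdot2w=\frac{4\ell^2b}{w}. \tag{4}$$
By Markov's inequality, a.a.s. at most $b$ edges are bought.

*The rule builds a wheel.* Assign $X$ to the hub. Split $Y$ into $\ell$ sets of size $y$, one for each rim vertex. A nonempty set $S\subseteq V(W_k)$ with $j$ rim vertices spans at most $j$ rim edges and at most $j$ spokes. If $S$ omits the hub, then $\mu(S)\ge(yp)^j\to\infty$ by (3). If $S$ contains the hub, then
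$$\mu(S)\ge x(yp^2)^j\ge x\Big(\frac\theta{2k}\Big)^{\ell}\ge\frac{w}{(2k)^\ell}\to\infty .$$
By Lemma 3, a.a.s. some wheel with hub in $X$ and rim in $Y$ is offered by time $t$, with all its spokes arriving before its rim edges. The rule buys every edge of this wheel. ∎

This completes the proof of Theorem 1.

## 4. Other graphs

### Cones

The *cone* over a graph $H$ is obtained by adding one vertex, the hub, joined to all of $H$. The proof above used only the density of the rim, so it extends as follows.

**Theorem 4.** *Let $H$ be a fixed graph with $\ell$ vertices and $\rho\ell$ edges, where $0<\rho\le1$. Suppose that for each $j$, any $j$ vertices of $H$ span at most $\rho j$ edges. Let $F$ be the cone over $H$, let $1\le b\le t\le M$, and put*
$$m=(1+\rho)\ell,\qquad b^*=\max\{n^{1-\ell}p^{1-m},\;p^{-\rho}\}.$$
*If $b=o(b^*)$, then every $(t,b)$-strategy a.a.s. fails to build $F$. If $b=\omega(b^*)$, then some $(t,b)$-strategy a.a.s. builds $F$.*

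*Proof.* The graph $F$ has $k=\ell+1$ vertices and $m$ edges. Lemma 2 bounds the probability of success by $O(\min\{bn^{\ell-1}p^{m-1},(bp^\rho)^\ell\})$, which proves the first claim.

For the second, use the rule of Section 3 with
$$\theta=\min\{1,np^{1+\rho}\},\quad b=w^4b^*,\quad x=\lceil w\theta^{-\ell}\rceil,\quad y=\big\lfloor\min\{n/k,\,wp^{-1-\rho}\}\big\rfloor .$$
Now $b^*=p^{-\rho}\theta^{1-\ell}$. From $w^4b^*\le n^2p$ and $m\ge\ell+1$ we get
$$w^4\le n^2\qquad\text{and}\qquad w^4\le n(np^{1+\rho})^\ell\le(np)^{\ell+1}.$$
As before, it follows that $x=o(n)$, that $yp\to\infty$, and that $\theta/(2k)\le yp^{1+\rho}\le w\theta$.

In particular $yp\le w\theta p^{-\rho}$ and $yp^2\le w$. So (4) holds with $p^{-\rho}$ in place of $p^{-1}$, and a.a.s. the budget suffices.

Let $S\subseteq V(F)$ be nonempty, with $j$ vertices in $H$. If $S$ omits the hub, then $\mu(S)\ge(yp)^j$. If it contains the hub, then $\mu(S)\ge x(yp^{1+\rho})^j\ge w/(2k)^\ell$. Lemma 3, with the edges at the hub listed first, completes the proof. ∎

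Trees satisfy the hypothesis with $\rho=(\ell-1)/\ell$. For a tree with $r\ge1$ edges, $b^*$ has order
$$\max\{n^{3r}/t^{2r},\;(n^2/t)^{r/(r+1)}\},$$
and $t=o(n^{3r/(2r+1)})$ forces $b\le t=o(b^*)$. This is [1, Theorem 1.2]. The three-vertex path and perfect matchings give the diamond and fan theorems of [7]. Every connected unicyclic graph satisfies the hypothesis with $\rho=1$. Apart from cycles, this last case appears to be new.

### The clique $K_5$

**Theorem 5** ([1, Theorem 1.3]). *Let $1\le b\le t\le M$. If $t=o(n^{3/2})$ or $b=o(\max\{n^{15}/t^9,\,n^3/t^{3/2}\})$, then every $(t,b)$-strategy a.a.s. fails to build $K_5$. If $b=\omega(\max\{n^{12}/t^7,\,(n^2/t)^{5/3}\})$, then some $(t,b)$-strategy a.a.s. builds $K_5$.*

*Proof.* If $t=o(n^{3/2})$, then $b\le t=o(n^{15}/t^9)$. So the first claim follows from the bound $O(\min\{bn^3p^9,\,b^4p^6\})$ given by Lemma 2.

For the second claim, put
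$$y=\min\{n,p^{-8/3}\},\qquad z=y^{-3}p^{-10},\qquad b^*=y^{-2}p^{-7}=\max\{n^{-2}p^{-7},\,p^{-5/3}\}.$$
The hypothesis says that $b=w^6b^*$ with $w\to\infty$. Since $b\le n^2p$, we have $np^2\to\infty$. So for large $n$ we have $p^{-2}\le y\le p^{-8/3}$, and hence $1\le z\le y^2$. Let
$$a_1=\max\{1,z/y\},\qquad a_2=\min\{z,y\},\qquad a_3=a_4=a_5=y .$$
Then $1\le a_1\le\dots\le a_5\le n$ and $a_1a_2=z$. Also $a_1=\max\{1,n(np^2)^{-5}\}=o(n)$. The numbers $c_j=a_1\cdots a_j\,p^{\binom j2}$ satisfy $c_1\ge1$ and
$$c_2=(yp^3)^{-3},\qquad c_3=b^*,\qquad c_4=(yp^4)^{-1},\qquad c_5=1 .$$
These last four lie in $[1,b^*]$, because $p^{-2}\le y\le p^{-3}$.

Take disjoint sets $V_1,\dots,V_5$ with $|V_i|=\lfloor\min\{n/5,wa_i\}\rfloor$. Their sizes are nondecreasing, $a_i/10\le|V_i|\le wa_i$, and $|V_1|/a_1\to\infty$. Write $v_r$ for a vertex of $V_r$. Builder buys an offered edge $v_iv_j$, with $i<j$, if it completes a clique of the form $\{v_1,\dots,v_i,v_j\}$ in her graph.

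A set $S$ of $j\ge1$ vertices has $\mu(S)\ge10^{-4}(|V_1|/a_1)\,c_j\to\infty$. By Lemma 3, a.a.s. some clique $\{v_1,\dots,v_5\}$ is offered with its edges in lexicographic order. The rule buys all of it.

Counting cliques in $G_t$, the expected number of bought edges between $V_i$ and $V_j$, for $i<j$, is at most $w^5a_1\cdots a_i\,y\,p^{\binom{i+1}2}$. This equals $w^5c_{i+1}$ for $i\ge2$, and $w^5\max\{yp,c_2\}$ for $i=1$. Since $yp\le p^{-5/3}\le b^*$, the expected total cost is at most $10w^5b^*=o(b)$. By Markov's inequality, stopping after $b$ purchases a.a.s. changes nothing. ∎
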